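\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{times}

\title{Measurable colorings\\ and the failure of the $\mathbb{G}_0$-dichotomy for measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\pf}[1]{\noindent{\bf #1.}\ }
\newcommand{\qed}{\hfill$\square$\bigskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\maketitle

\noindent{\bf Abstract.} For $\kappa\leq\omega$, consider the analytic graphs which, for some probability measure, have no measurable coloring with $\kappa$ colors. This class has a minimum under continuous homomorphism if $\kappa\leq 2$. We prove that if $3\leq\kappa\leq\omega$, then it has no minimal element and all its bases have size at least continuum. In particular, the $\mathbb{G}_0$-dichotomy has no analogue for measure, and there is no Hurewicz-like test for countable unions of measurable rectangles. For $\kappa=\omega$ we also give a basis of the least possible size.\bigskip

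\noindent{\it 2020 Mathematics Subject Classification.} Primary: 03E15, Secondary: 05C15, 28A05, 37A20

\noindent{\it Keywords and phrases.} Basis, coloring, dichotomy, measurable chromatic number, rectangle, rigidity

\section{Introduction}

Our descriptive set theoretic terminology is that of [K], and [K-M] surveys definable colorings. A {\it graph} on $X$ is a symmetric irreflexive set $A\subseteq X^2$. A set $D\subseteq X$ is $A$-{\it discrete} if $A\cap D^2=\emptyset$, and a $\kappa$-{\it coloring} is a map into $\kappa$ with discrete fibers. A {\it homomorphism} is a map sending edges to edges. We write $H\preceq_cA$ if there is a continuous homomorphism from $H$ into $A$. The subject starts with the following result of [K-S-T].

\begin{thm} (Kechris, Solecki, Todor\v cevi\'c) There is a Borel graph $\mathbb{G}_0$ on $2^\omega$ such that an analytic graph $A$ on a Polish space has no Borel $\omega$-coloring if and only if $\mathbb{G}_0\preceq_cA$.\end{thm}

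Recall that a {\it basis} for a quasi-ordered class is a subclass having an element below each element of the class. Much work has been devoted to finding the coloring problems whose obstructions have a small basis.\medskip

\noindent - Lecomte [L] found minimum obstructions to $F_\sigma$-measurable $\omega$-colorings, and to the separation by a countable union of $F_\sigma$ rectangles. He conjectured the same for every class ${\bf\Sigma}^0_\xi$. For colorings, the case $\xi=3$ is proved in [L-Z], and weak forms for higher levels are in [G-L-T-Z].\medskip

\noindent - Carroy, Miller, Schrittesser and Vidny\'anszky [C-M-S-V] found a minimum obstruction $\mathbb{L}_0$ to Borel $2$-colorings.\medskip

\noindent - Todor\v cevi\'c and Vidny\'anszky [T-V] proved, by a complexity argument, that the obstructions to Borel $\kappa$-colorings have no countable basis if $3\leq\kappa<\omega$.\medskip

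The graph $\mathbb{G}_0$ has no Borel $\omega$-coloring on a comeager set, so Theorem 1.1 is also a dichotomy for Baire category. It does not give one for measure, since Miller [Mi] showed that $\mathbb{G}_0$ is measurably $3$-colorable for every measure. In this paper we settle the basis problem for measure, for every number of colors. All measures are finite Borel measures.

\begin{defi} Let $A$ be an analytic graph on a Polish space $X$, $\mu$ a measure on $X$, and $1\leq\kappa\leq\omega$.\smallskip

\noindent (1) We write $\chi_\mu(A)\leq\kappa$ if the restriction of $A$ to some conull Borel set has a Borel $\kappa$-coloring, and $\chi_\mu(A)>\kappa$ otherwise.\smallskip

\noindent (2) $\M_\kappa$ is the class of analytic graphs $A$ such that $\chi_\mu(A)>\kappa$ for some $\mu$.\smallskip

\noindent (3) A $\mu$-homomorphism from $A$ is a Borel homomorphism from the restriction of $A$ to some conull Borel set. We write $A\preceq_mA'$ if for every $\mu$ there is a $\mu$-homomorphism from $A$ into $A'$.\end{defi}

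The quasi-order $\preceq_m$ is weaker than continuous or Borel homomorphism, and $\M_\kappa$ is closed upwards under it. By inner regularity, $\chi_\mu(A)\leq\omega$ holds exactly when countably many compact discrete sets cover almost all of $X$. Modulo null sets, the coloring problems of [L] for the levels $\xi\geq 2$ thus merge into a single one, whose obstructions form $\M_\omega$. Our main result concerns this problem and its finite versions, not the Borel conjectures themselves.

\begin{thm} (a) If $1\leq\kappa\leq 2$, then $\M_\kappa$ has a $\preceq_c$-minimum element.\smallskip

\noindent (b) If $3\leq\kappa\leq\omega$, then every $\preceq_m$-basis for $\M_\kappa$ has size at least $2^{\aleph_0}$. Moreover, for each $H\in\M_\kappa$ there is $H'\in\M_\kappa$ with $H'\preceq_cH$ and $H\not\preceq_mH'$.\end{thm}

Part (a) follows easily from [C-M-S-V]. Part (b) comes from one family of examples, which works for all $\kappa$.\bigskip

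\noindent{\bf Notation.} Let $\F$ be the free group on generators $s_0,s_1,\dots$. We set $S_n:=\{s_i^{\pm 1}\mid i<n\}$ and $S:=\bigcup_nS_n$. The {\it graph of} a free action of $\F$ on $Z$ is $\{(z,sz)\mid z\in Z\wedge s\in S\}$. It is acyclic and locally countable.

Let $\T:=\mathbb{R}/\mathbb{Z}$. In Section 4 we define an action of $\F$ on $\T^3$ by automorphisms. It preserves each torus $\T^2\times\{t\}$ and its Lebesgue measure $\lambda_t$. Let $\X_t$ be the set of points of this torus with trivial stabilizer, and $\Sch_t$ the graph of the action on $\X_t$.

\begin{thm} (a) $\chi_{\lambda_t}(\Sch_t)>\omega$ for each $t\in\T$.\smallskip

\noindent (b) Let $H$ be an analytic graph on a Polish space, and $\nu$ a measure with $\chi_\nu(H)>3$. Then there are only countably many $t$ for which there is a $\nu$-homomorphism from $H$ into $\Sch_t$.\end{thm}

We will see that neither ``$3$'' nor ``countably many'' can be improved. The idea of comparing two close maps into a torus by lifting their difference, and then using separability, comes from the work of Conley and Miller [C-M] on the action of $\mathrm{SL}_2(\mathbb{Z})$ on $\T^2$ (see also [H]). They show that the non-measure-hyperfinite countable Borel equivalence relations have no countable basis under measure reducibility. Their relations have countable classes and their maps are countable-to-one, and we have neither assumption. We deal with this by putting one measure on the edges of $H$ which controls all colorings, and by coloring $H$ rather than its image. The other ingredient is the choice of the action, which remains rigid when the parameter $t$ varies.

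As in [L], there is a companion result for rectangles. Let $A_0,A_1$ be disjoint analytic subsets of a product $X\times Y$ of Polish spaces. We put $(X,Y,A_0,A_1)$ in the class $\mathcal{R}$ if there are measures on $X$ and $Y$ such that, for all conull sets $X'$ and $Y'$, no countable union of Borel rectangles separates $A_0\cap(X'\times Y')$ from $A_1$. We set $(X,Y,A_0,A_1)\leq(X^*,Y^*,A_0^*,A_1^*)$ if there are Borel maps $f:X\to X^*$ and $g:Y\to Y^*$ with $(f\times g)[A_i]\subseteq A_i^*$ for $i\in 2$.

\begin{thm} Every $\leq$-basis for $\mathcal{R}$ has size at least $2^{\aleph_0}$.\end{thm}

On the positive side, $\M_\omega$ has a simple description. Call a free Borel action of $\F$ on a Polish space, preserving a probability measure $\zeta$, {\it recurrent} if each Borel set $B$ with $\zeta(B)>0$ meets $sB$ for some $s\in S$.

\begin{thm} Let $X$ be a Polish space with a compatible metric $d$, $A$ an analytic graph on $X$, and $\mu$ a measure on $X$. The following are equivalent:\smallskip

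\noindent (a) $\chi_\mu(A)>\omega$.\smallskip

\noindent (b) There is a probability measure $m\ll\mu$ such that, for each $\varepsilon>0$, the set $A\cap\{d<\varepsilon\}$ carries a symmetric measure whose marginals are equal to $m$.\smallskip

\noindent (c) There are a recurrent action on some $(Z,\zeta)$ and a continuous homomorphism $f$ from its graph into $A$ with $f_*\zeta\ll\mu$.\end{thm}

So the graphs of the recurrent actions form a $\preceq_c$-basis for $\M_\omega$. Up to isomorphism there are continuum many of them, which is optimal by Theorem 1.3.

\section{Some general measure-theoretic facts}

\noindent{\bf Notation.} Let $\mu,\nu$ be measures on Polish spaces $X,Y$. A measure on $X\times Y$ is {\it admissible} if its marginals are at most $\mu$ and $\nu$. A set $R\subseteq X\times Y$ is {\it marginally null} if $R\subseteq(N\times Y)\cup(X\times N')$ for some null sets $N,N'$. We set
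$$\gamma(R):=\inf\Big\{\int f\,d\mu+\int g\,d\nu\ \Big|\ \forall(x,y)\in R~~f(x)+g(y)\geq 1\Big\},$$
where $f,g$ range over the Borel maps into $[0,1]$.

We will use twice the following form of Mazur's lemma. If $(f_j)$ is bounded in an $L^2$ space, then there are finite convex combinations $f'_j$ of $\{f_i\mid i\geq j\}$ such that $(f'_j)$ converges almost everywhere.

The next result is a case of Kellerer's duality theorem [Ke]. We include a proof for convenience.

\begin{lem} (Kellerer) If $R$ is analytic, then $\gamma(R)=\sup\{\rho(R)\mid\rho\mbox{ admissible}\}$. If this number is $0$, then $R$ is marginally null.\end{lem}

\pf{Proof} Clearly $\rho(R)\leq\gamma(R)$ if $\rho$ is admissible.\medskip

\noindent $\bullet$ We check that $\gamma$ is a capacity. Let $(R_j)$ be increasing, and choose $(f_j,g_j)$ as in the definition of $\gamma(R_j)$, optimal up to $2^{-j}$. Mazur's lemma gives convex combinations $(f'_j,g'_j)$ converging almost everywhere. The pair $(\limsup f'_j,\limsup g'_j)$ shows that $\gamma(\bigcup_jR_j)\leq\sup_j\gamma(R_j)$.

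Now let $(f,g)$ witness that $\gamma(K)<r$. Choose lower semicontinuous maps $\tilde f>f$ and $\tilde g>g$ whose integrals still have sum less than $r$. Then $U:=\{(x,y)\mid\tilde f(x)+\tilde g(y)>1\}$ is open, contains $K$, and $\gamma(U)<r$.\medskip

\noindent $\bullet$ By Choquet's theorem (30.13 in [K]), it is enough to prove the equality when $R$ is compact. Partition its projections into finitely many Borel sets $P_i$ and $Q_j$ of diameter at most $2^{-n}$. Consider the network in which $P_i$ supplies at most $\mu(P_i)$, $Q_j$ receives at most $\nu(Q_j)$, and there is an arc of infinite capacity from $P_i$ to $Q_j$ when $P_i\times Q_j$ meets $R$. Each cut has value at least $\gamma(R)$, so some flow has value at least $\gamma(R)$. Spread the flow of each arc over $P_i\times Q_j$, proportionally to $\mu\times\nu$. This gives an admissible measure $\rho_n$ on the product of the projections of $R$, which is compact. A weak limit point of $(\rho_n)$ is admissible, is carried by $R$, and has mass at least $\gamma(R)$.\medskip

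\noindent $\bullet$ If $\gamma(R)=0$, choose pairs $(f_j,g_j)$ for $R$ with summable integrals. The null sets $N:=\{\sum_jf_j=\infty\}$ and $N':=\{\sum_jg_j=\infty\}$ show that $R$ is marginally null.\qed

The following consequence will replace local countability.

\begin{lem} Let $H$ be an analytic graph on a Polish space $Y$, and $\nu$ a measure on $Y$. Then $H$ carries a measure $\rho$, with marginals at most $\nu$, having the following property. If $\kappa\leq\omega$, $c:Y\to\kappa$ is Borel, and $c(y)\neq c(y')$ for $\rho$-almost every $(y,y')$, then $\chi_\nu(H)\leq\kappa$.\end{lem}

\pf{Proof} Let $\mathcal{P}$ be the set of measures carried by $H$ with marginals at most $\nu$. If $\sigma\in\mathcal{P}$, then $|\sigma(U^2)-\sigma(V^2)|\leq 2\nu(U\Delta V)$. So $O_\sigma:=\{U\mid\sigma(U^2)>0\}$ is an open subset of the measure algebra of $\nu$. This algebra is a separable metric space, which gives a sequence $(\sigma_n)$ in $\mathcal{P}$ with $\bigcup_nO_{\sigma_n}=\bigcup_{\sigma\in\mathcal{P}}O_\sigma$. We set $\rho:=\sum_n2^{-n-1}\sigma_n$.

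Let $U$ be a fiber of $c$. Then $\rho(U^2)=0$, so that $\sigma(U^2)=0$ for each $\sigma\in\mathcal{P}$. By Lemma 2.1, $H\cap U^2$ is marginally null. Thus $U$ becomes discrete after the removal of a null set.\qed

\pf{Proof of Theorem 1.6} $\bullet$ (a) $\Rightarrow$ (b). A maximal disjoint family of discrete Borel sets of positive measure is countable. So the complement $B$ of its union has positive measure. Let $m$ be the normalized restriction of $\mu$ to $B$. Every discrete Borel set is $m$-null.

Let $m'\leq m$ be a measure, and compute $\gamma$ with $m'$ on both factors. Then $\gamma(A\cap C^2)\geq m'(C)$ for each Borel set $C$. Indeed, if $(f,g)$ witnesses the contrary, then $\{x\in C\mid f(x)<r\wedge g(x)<1-r\}$ has positive measure for some rational $r$, although it is discrete.

Partition $X$ into countably many Borel sets $C$ of diameter less than $\varepsilon$. Apply Lemma 2.1 to each $A\cap C^2$, add the resulting measures, and symmetrize. We get a symmetric measure carried by $A\cap\{d<\varepsilon\}$, with marginals at most $m'$ and mass at least $m'(X)/2$. We do this with $m'=m$, subtract the marginal from $m'$, and repeat. The sum of the measures obtained is as required.\medskip

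\noindent $\bullet$ (b) $\Rightarrow$ (c). Let $\rho_n$ be given by (b) for $\varepsilon=2^{-n}$. Then
$$\int h(x)h(x')\,d\rho_n\ \longrightarrow\ \int h^2\,dm$$
for each bounded Lipschitz $h$, and hence for each real $h\in L^2(m)$.

Consider the tree on $\F$ with edges $\{v,s_nv\}$. Let $\zeta_0$ be the law of the Markov chain $(z(v))_{v\in\F}$ indexed by this tree in which $(z(v),z(s_nv))$ has law $\rho_n$. As the $\rho_n$ are symmetric with the same marginals, $\zeta_0$ is invariant under the shift $(wz)(v):=z(vw)$. Let $\zeta$ be the product of $\zeta_0$ with the product Lebesgue measure on $[0,1]^\F$, and let $f(z,z'):=z(1)$. There is an invariant conull Borel set $Z$ on which the shift is free and $f$ is a homomorphism into $A$. We give $Z$ a finer Polish topology. Note that $f_*\zeta=m$.

Let $g\in L^2(\zeta)$ be real and depend only on the coordinates in $\F_k:=\langle S_k\rangle$, and let $h\circ f$ be its conditional expectation given $f$. If $n\geq k$, then the subtrees $\F_k$ and $\F_ks_n$ are disjoint and joined by the edge $\{1,s_n\}$. The Markov property gives
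$$\int g\cdot(g\circ s_n)\,d\zeta=\int h(x)h(x')\,d\rho_n.$$
So $\liminf_n\int g\cdot(g\circ s_n)\,d\zeta\geq(\int g\,d\zeta)^2$. By density this holds for each real $g\in L^2(\zeta)$. Taking indicator functions, we see that the action is recurrent.\medskip

\noindent $\bullet$ (c) $\Rightarrow$ (a). If $\chi_\mu(A)\leq\omega$, then the preimage under $f$ of some color class is discrete and has positive measure. This contradicts recurrence.\qed

In a {\it product} of graphs, two points are adjacent if they are adjacent in every coordinate. The projections are continuous homomorphisms.

\begin{cor} The class $\M_\omega$ is closed under countable products. In particular, each countable subset of $\M_\omega$ has a $\preceq_c$-lower bound in $\M_\omega$.\end{cor}

\pf{Proof} Take the products of the measures given by Theorem 1.6.(b), and use the metric $\sum_j2^{-j-1}\min(d_j,1)$.\qed

\noindent{\bf Remark.} If $(A_p)$ is an analytic family of graphs, then $\{p\mid A_p\in\M_\omega\}$ is analytic, by Theorem 1.6.(b) and 29.26 in [K]. So for $\kappa=\omega$ the lack of a small basis is not due to a high projective complexity, as it is in [T-V].

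\section{The case $\kappa\leq 2$}

We use the following facts from Theorem 1.1 and Section 2 of [C-M-S-V]. The graph $\mathbb{L}_0$ is Borel and has degree at most two. It satisfies $\mathbb{L}_0\preceq_cA$ for each analytic graph $A$ with no Borel $2$-coloring. Its space contains a copy of $2^\omega$, made of the vertices denoted $(0,0,r)$ there, in which $u0r$ and $u1r$ are joined by a path of odd length for all $u\in 2^{<\omega}$ and $r\in 2^\omega$.\bigskip

\pf{Proof of Theorem 1.3.(a)} A single edge is a minimum of $\M_1$. For $\kappa=2$, it is enough to see that $\mathbb{L}_0\in\M_2$. Let $m$ be the coin-tossing measure on the copy of $2^\omega$. The Lusin-Novikov theorem gives Borel maps $g_i$ such that $\{g_i(x)\mid i\in\omega\}$ is the connected component of $x$. We set $\mu:=\sum_i2^{-i-1}(g_i)_*m$.

A $\mu$-conull set contains the component of $m$-almost every point. So $\chi_\mu(\mathbb{L}_0)\leq 2$ would give a Borel map $c:2^\omega\to 2$ with $c(u0r)\neq c(u1r)$ for all $u$ and almost all $r$. Then $c^{-1}(\{0\})$ would have relative measure $1/2$ in each basic clopen set, against the density theorem.\qed

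\section{The case $\kappa\geq 3$}

We first define the action. It is built on the fact that a nonzero polynomial of degree at most two cannot have three roots.\bigskip

\noindent{\bf Notation.} We identify $z\in\mathbb{R}^3$ with the polynomial $z_0+z_1T+z_2T^2$, and set $\|z\|:=\max_{[-1,1]}|z|$. Let $(d_n)$ enumerate the prime numbers. We put $\theta_{s_n}:=1/\sqrt{d_n}$ and $\theta_{s_n^{-1}}:=-1/\sqrt{d_n}$. For $s\in S$, let $\delta_s$ be the distance from $\theta_s$ to $\{\theta_r\mid r\in S\setminus\{s\}\}$. Note that $0<\delta_s=\delta_{s^{-1}}<1$. We set
$$R_s:=\big\{z\in\mathbb{R}^3\ \big|\ |z(\theta_s)|<\delta_s^2\|z\|/12\big\}.$$
This set is invariant under multiplication by nonzero scalars.

\begin{lem} (a) No point belongs to three of the sets $R_s$.\smallskip

\noindent (b) There is an action of $\F$ on $\mathbb{R}^3$, by matrices of $\mathrm{SL}_3(\mathbb{Z})$ preserving the coordinate $z_2$, such that for all $r,s\in S$ and all nonzero $z\notin R_s$ we have $sz\in R_r\Leftrightarrow r=s^{-1}$.\end{lem}

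\pf{Proof} (a) If $J\subseteq S$ has three elements, then Lagrange interpolation gives
$$\|z\|\leq\sum_{s\in J}4\delta_s^{-2}|z(\theta_s)|.$$
If $z\in\bigcap_{s\in J}R_s$, then the right-hand side is less than $\|z\|$, a contradiction.\medskip

\noindent (b) Fix $n$, and set $d:=d_n$. Pell's equation $a^2-db^2=1$ has solutions in positive integers with $u:=a+b\sqrt d$ arbitrarily large. Replacing $u$ with $u^2$, we may assume that $a\equiv 1$ modulo $d$. We let $s_n$ act by
$$\begin{pmatrix}a&b&(a-1)/d\\ bd&a&b\\ 0&0&1\end{pmatrix}\in\mathrm{SL}_3(\mathbb{Z}),$$
where $u$ will be chosen large. Let $s\in\{s_n,s_n^{-1}\}$ and $\theta:=\theta_s$. A direct computation gives
$$(sz)(\theta)=u\,z(\theta),\qquad(sz)(-\theta)=u^{-1}z(-\theta),\qquad(sz)_2=z_2.$$
These three values determine $sz$. If $z\neq 0$ and $z\notin R_s$, then $z(\theta)\neq 0$ and
$$e:=\frac{2\theta}{u\,z(\theta)}\,sz=(T+\theta)+\frac{z(-\theta)}{u^2z(\theta)}(\theta-T)+\frac{2\theta z_2}{u\,z(\theta)}(T^2-\theta^2).$$
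For such $z$, the ratios $z(-\theta)/z(\theta)$ and $z_2/z(\theta)$ are bounded by a constant depending only on $n$. So we can choose $u$ such that $\|e-(T+\theta)\|\leq\delta_s^2/24$ for both values of $s$ and all such $z$.

Then $1/2<\|e\|<3$. As $|e(-\theta)|\leq\delta_s^2/24$, we get $e\in R_{s^{-1}}$. If $r\neq s^{-1}$, then $|\theta_r+\theta|\geq\max(\delta_r,\delta_s)$. Thus $|e(\theta_r)|\geq\delta_r/2\geq\delta_r^2\|e\|/12$, and $e\notin R_r$. The same holds for $sz$, which is a nonzero multiple of $e$.\qed

We fix this action, and the induced action on $\T^3$. This completes the definition of $\X_t$ and $\Sch_t$.

\begin{defi} Let $\F$ act in a Borel way on a standard Borel space $Z$. A weighting is a family of Borel maps $p_s:Z\to[0,1]$, $s\in S$, such that for all $z$ and $s$,
$$p_s(z)+p_{s^{-1}}(sz)=1\qquad\mbox{and}\qquad\sum_{r\in S}p_r(z)\leq 1.$$\end{defi}

In other words, each edge is shared between its two ends, and no vertex receives more than one edge in total.

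\begin{lem} The action of $\F$ on $\mathbb{R}^3\setminus\{0\}$ has a weighting.\end{lem}

\pf{Proof} We set $p_s(z):=\big(1+{\bf 1}_{R_s}(z)-{\bf 1}_{R_{s^{-1}}}(sz)\big)/2$. The first condition is clear. By Lemma 4.1.(b), $p_s(z)=0$ if $z\notin R_s$. If $p_s(z)=1$ for some $s$, then $sz\notin R_{s^{-1}}$. So $z=s^{-1}(sz)$ belongs to $R_s$ only, and the other weights at $z$ vanish. Otherwise all the weights at $z$ are $0$ or $1/2$, and at most two are nonzero, by Lemma 4.1.(a).\qed

For $n\geq 1$, let $\Sch^n_t$ be the part of $\Sch_t$ given by the elements of $S_n$.

\begin{lem} The set $\X_t$ is a $\lambda_t$-conull $G_\delta$ set. If $B,B'\subseteq\X_t$ are Borel and $B\times B'$ does not meet $\Sch^n_t$, then $\lambda_t(B)\lambda_t(B')\leq 2/n$.\end{lem}

\pf{Proof} The constant polynomial $1$ is in no $R_s$. By Lemma 4.1.(b) and induction, its image under a nonempty reduced word $w$ with leftmost letter $s$ is in $R_{s^{-1}}$ and in no other $R_r$. So $w$ is not the identity on the plane $z_2=0$. Its set of fixed points in $\T^2\times\{t\}$ is therefore empty or a coset of a proper closed subgroup of $\T^2$. This set is closed and null, which proves the first assertion.

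We identify $\mathbb{Z}^2$ with the integer points of the plane $z_2=0$, on which $\F$ acts with determinant one. We index the characters of $\T^2$ by $e_k(x):=\exp\big(2\pi i\det(k,x)\big)$, $k\in\mathbb{Z}^2$. On $\T^2\times\{t\}$, the function $e_{sk}\circ s$ is $e_k$ times a constant of modulus one. So if $f,g\in L^2(\lambda_t)$ have integral $0$, then
$$\sum_{s\in S_n}|\langle f\circ s,g\rangle|\leq\sum_{s\in S_n}\sum_{k\neq 0}\big(p_s(k)+p_{s^{-1}}(sk)\big)\,|\hat f(sk)|\,|\hat g(k)|\leq 2\sqrt{2n}\,\|f\|_2\|g\|_2.$$
The last step is the Cauchy-Schwarz inequality, applied to each of the two terms. For the first one we use $\sum_{s,k}|\hat f(sk)|^2=2n\|f\|_2^2$ and $\sum_{s,k}p_s(k)^2|\hat g(k)|^2\leq\|g\|_2^2$. The second one is symmetric.

Let $\beta,\beta'$ be the measures of $B,B'$, and take $f:={\bf 1}_{B'}-\beta'$ and $g:={\bf 1}_B-\beta$. Each scalar product is $-\beta\beta'$, so that $2n\beta\beta'\leq 2\sqrt{2n\beta\beta'}$.\qed

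In particular, any two Borel sets of positive measure are joined by an edge of $\Sch_t$. This proves Theorem 1.4.(a). The next lemma is essentially Miller's theorem [Mi] on the graph of a Borel function.

\begin{lem} Let $G$ be the graph of a free Borel action of $\F$ on a Polish space $Z$, and assume that this action has a weighting $(q_s)$. Then $\chi_\zeta(G)\leq 3$ for every measure $\zeta$ on $Z$.\end{lem}

\pf{Proof} If $q_s(z)>1/2$ for some $s$, then $s$ is unique and we set $f(z):=sz$. Let $Z_0$ be the set where $f$ is not defined. An edge which is not of the form $\{z,f(z)\}$ has weight $1/2$ at both ends, and then both ends are in $Z_0$.

The restriction of $G$ to $Z_0$ has degree at most two, so it has a Borel $3$-coloring $c$, by Proposition 4.6 in [K-S-T]. We extend $c$ to the points whose forward $f$-orbit reaches $Z_0$, by setting $c(z):=c(f(z))+1$ modulo $3$. Let $Z_\infty$ be the set of the remaining points. No edge leaves $Z_\infty$, and the edges in $Z_\infty$ are the pairs $\{z,f(z)\}$.

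It is enough to find a discrete Borel set $D\subseteq Z_\infty$ meeting the forward orbit of almost every point of $Z_\infty$. Indeed, we then give the color $2$ to $D$, and color the other points by the parity of the time needed to reach $D$.

For $z\in Z_\infty$, let $e(z)$ be the index of the first basic open set containing $z$ but not $f(z)$. Then $e(z)\neq e(f(z))$. We split $Z_\infty$ into two invariant Borel parts, according to whether the sequence $\big(e(f^k(z))\big)_k$ is bounded or not.

On the first part, we put $z$ in $D$ if $e(z)=\limsup_ke(f^k(z))$. On the second part, we put $z$ in $D$ if $e(z)\in a$ and $e(f(z))\notin a$, where $a\subseteq\omega$ is chosen by tossing coins. For a fixed $z$ in this part, almost surely the sequence has infinitely many terms in $a$ and infinitely many outside $a$, so the orbit of $z$ meets $D$. By Fubini's theorem, some $a$ works for almost every $z$.\qed

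\pf{Proof of Theorem 1.4.(b)} Let $Y$ be the space of $H$, and let $\rho$ be given by Lemma 2.2. Assume that there are $\nu$-homomorphisms $\varphi_t$ from $H$ into $\Sch_t$ for uncountably many $t$. We extend them to Borel maps $\varphi_t:Y\to\X_t$, and prove that $\chi_\nu(H)\leq 3$. We will use repeatedly that $C^2$ is $\rho$-conull if $C$ is $\nu$-conull.\medskip

\noindent $\bullet$ For $\rho$-almost every $(y,y')$ there is a unique $\ell_t(y,y')\in S$ with $\varphi_t(y')=\ell_t(y,y')\varphi_t(y)$. The pairs $(\varphi_t,\ell_t)$ form an uncountable subset of $L^0(\nu,\T^3)\times L^0(\rho,S)$, where $S$ is discrete. This space is separable and metrizable for the convergence in measure, so one of these pairs is a limit of others. After passing to a subsequence, we get $t$ and parameters $t_j\neq t$ such that
$$\begin{array}{l}
(1)~\varphi_{t_j}(y)\to\varphi_t(y)\mbox{, for $\nu$-almost every }y,\\[2pt]
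(2)~\ell_{t_j}(y,y')=\ell_t(y,y')\mbox{ eventually, for $\rho$-almost every }(y,y').
\end{array}$$

\noindent $\bullet$ Let $\xi_j(y)\in[-1/2,1/2)^3$ be the representative of $\varphi_{t_j}(y)-\varphi_t(y)$. It is nonzero since $t_j\neq t$, and it tends to $0$ almost everywhere, by (1). For $\rho$-almost every $(y,y')$, the vector $\xi_j(y')-\ell_t(y,y')\xi_j(y)$ therefore tends to $0$. By (2), it is eventually in $\mathbb{Z}^3$. Thus
$$(3)~\xi_j(y')=\ell_t(y,y')\xi_j(y)\mbox{ eventually, for $\rho$-almost every }(y,y').$$

\noindent $\bullet$ We now average, in order to turn (3) into an exact identity. Let $\Omega$ be the compact convex set of all $Q\in[0,1]^{S\times\F}$ such that, for all $s$ and $w$,
$$Q(s,w)+Q(s^{-1},sw)=1\qquad\mbox{and}\qquad\sum_{r\in S}Q(r,w)\leq 1.$$
The formula $(vQ)(s,w):=Q(s,wv)$ defines a continuous affine action of $\F$ on $\Omega$. Let $(p_s)$ be given by Lemma 4.3. The formula $P(z)(s,w):=p_s(wz)$ defines an equivariant Borel map $P:\mathbb{R}^3\setminus\{0\}\to\Omega$.

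We view the maps $P\circ\xi_j$ as elements of $L^2(\nu\times\sigma)$, where $\sigma$ is a probability measure on $S\times\F$ charging every point. Mazur's lemma gives finite convex combinations $Q_j$ of $\{P\circ\xi_i\mid i\geq j\}$ converging $\nu$-almost everywhere to a Borel map $Q_\infty:Y\to\Omega$. By (3), for $\rho$-almost every $(y,y')$ we have $Q_j(y')=\ell_t(y,y')Q_j(y)$ for all large $j$. Hence
$$(4)~Q_\infty(y')=\ell_t(y,y')Q_\infty(y)\mbox{, for $\rho$-almost every }(y,y').$$

\noindent $\bullet$ The diagonal action of $\F$ on $Z:=\X_t\times\Omega$ is free, and $q_s(x,Q):=Q(s,1)$ is a weighting for it. By (4), the map $\psi:=(\varphi_t,Q_\infty)$ sends $\rho$-almost every pair to an edge of the graph of this action. Lemma 4.5 gives a Borel map $c:Z\to 3$ which is a coloring on a $\psi_*\nu$-conull set. So $c(\psi(y))\neq c(\psi(y'))$ for $\rho$-almost every $(y,y')$. By the choice of $\rho$, $\chi_\nu(H)\leq 3$.\qed

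\pf{Proof of Theorem 1.3.(b)} Note that $\Sch_t\in\M_\omega\subseteq\M_\kappa\subseteq\M_3$. By Theorem 1.4, each element of $\M_\kappa$ is $\preceq_m$-below only countably many of the graphs $\Sch_t$. So a basis has at least $2^{\aleph_0}$ elements.

Now let $\chi_\nu(H)>\kappa$. We choose $t$ such that there is no $\nu$-homomorphism from $H$ into $\Sch_t$, and set $H':=H\times\Sch_t$. Then $H'\preceq_cH$. As $H'\preceq_c\Sch_t$, we have $H\not\preceq_mH'$.

It remains to see that $\chi_{\nu\times\lambda_t}(H')>\kappa$. Suppose that $c$ is a Borel $\kappa$-coloring of $H'$ on a conull Borel set. For almost every $y$, there is a least $i=:c'(y)$ such that $\{x\mid c(y,x)=i\}$ has positive measure. The map $c'$ is Borel. Since any two sets of positive measure are joined by an edge of $\Sch_t$, $c'$ is a coloring of $H$ on its domain. This contradicts $\chi_\nu(H)>\kappa$.\qed

\noindent{\bf Remarks.} (1) Theorem 1.4.(b) is sharp. The graph $\mathbb{L}_0$ is in $\M_2$ and is below every $\Sch_t$. By Corollary 2.3, any countably many of the $\Sch_t$ have a common lower bound in $\M_\omega$.\medskip

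\noindent (2) If $3\leq\kappa<\omega$ and $n>2\kappa^2$, then $\Sch^n_t\in\M_\kappa$, by Lemma 4.4. So continuum many elements of $\M_\kappa$ are needed just to get below those which are acyclic, $2n$-regular and measure preserving.\medskip

\noindent (3) Measurable colorings are sometimes required to be defined and proper everywhere. The $\mathbb{G}_0$-dichotomy for measure also fails with this convention. Indeed, a graph with a homomorphism into some $\Sch_t$ is bipartite, so two new colors take care of a null set. For such graphs, the two conventions agree when $\kappa=\omega$. Thus every basis under Borel homomorphism still has size at least $2^{\aleph_0}$.

\section{Countable unions of measurable rectangles}

\pf{Proof of Theorem 1.5} Let $\Delta_t$ be the diagonal of $\X_t$, and ${\bf s}_t:=(\X_t,\X_t,\Delta_t,\Sch_t)$. If a Borel rectangle $U\times V$ does not meet $\Sch_t$, then $U\cap V$ is $\lambda_t$-null. So ${\bf s}_t\in\mathcal{R}$. Let $(X,Y,A_0,A_1)$ be in $\mathcal{R}$, as witnessed by measures $\mu$ and $\nu$. It is enough to see that it is below only countably many of the ${\bf s}_t$.\medskip

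\noindent $\bullet$ We first use a construction known in operator theory (see [E-K-S]). Among the pairs $(U,V)$ of Borel sets with $(U\times V)\cap A_1=\emptyset$, choose a sequence $(U_n,V_n)$ which is dense for the product of the measure algebras. We set $W:=\bigcup_nU_n\times V_n$.

If $U,V$ are measurable and $U\times V$ does not meet $A_1$, then $(U\times V)\setminus W$ is marginally null. Indeed, we may assume that $U,V$ are Borel. We then choose $(n_j)$ such that $\mu(U\Delta U_{n_j})+\nu(V\Delta V_{n_j})\leq 2^{-j}$, and apply the Borel-Cantelli lemma.\medskip

\noindent $\bullet$ The set $A_0\setminus W$ is not marginally null, by the choice of $\mu$ and $\nu$. Lemma 2.1 gives a nonzero admissible measure $\rho$ carried by a compact set $K\subseteq A_0\setminus W$. We define an analytic graph on $K$ by
$$H:=\big\{\big((x,y),(x',y')\big)\in K^2\ \big|\ (x,y')\in A_1\vee(x',y)\in A_1\big\}.$$
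If $D\subseteq K$ is Borel and $H$-discrete, then the product of its projections does not meet $A_1$. These projections are analytic, hence measurable. As $D\cap W=\emptyset$, the set $D$ is marginally null, and $\rho(D)=0$. Thus $\chi_\rho(H)>\omega$.\medskip

\noindent $\bullet$ If $f,g$ witness that $(X,Y,A_0,A_1)\leq{\bf s}_t$, then $f(x)=g(y)$ for $(x,y)\in K$. So $(x,y)\mapsto f(x)$ is a Borel homomorphism from $H$ into $\Sch_t$. By Theorem 1.4, this happens for only countably many $t$.\qed

\section{References}

\noindent [C-M-S-V]\ \ R. Carroy, B. D. Miller, D. Schrittesser and Z. Vidny\'anszky, Minimal definable graphs of definable chromatic number at least three, {\it Forum Math. Sigma} 9 (2021), e7

\noindent [C-M]\ \ C. T. Conley and B. D. Miller, Measure reducibility of countable Borel equivalence relations, {\it Ann. of Math.} 185 (2017), 347-402

\noindent [E-K-S]\ \ J. A. Erdos, A. Katavolos and V. S. Shulman, Rank one subspaces of bimodules over maximal abelian selfadjoint algebras, {\it J. Funct. Anal.} 157 (1998), 554-587

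\noindent [G-L-T-Z]\ \ N. Greenberg, D. Lecomte, D. Turetsky and M. Zelen\'y, Topology, forcing, and graph colourings, arXiv:2604.05554

\noindent [H]\ \ G. Hjorth, Treeable equivalence relations, {\it J. Math. Log.} 12 (2012)

\noindent [K]\ \ A. S. Kechris, {\it Classical Descriptive Set Theory,} Springer-Verlag, 1995

\noindent [K-M]\ \ A. S. Kechris and A. S. Marks, {\it Descriptive Graph Combinatorics,} preliminary version, 2020

\noindent [K-S-T]\ \ A. S. Kechris, S. Solecki and S. Todor\v cevi\'c, Borel chromatic numbers, {\it Adv. Math.} 141 (1999), 1-44

\noindent [Ke]\ \ H. G. Kellerer, Duality theorems for marginal problems, {\it Z. Wahrsch. Verw. Gebiete} 67 (1984), 399-432

\noindent [L]\ \ D. Lecomte, Baire class one colorings and a dichotomy for countable unions of $F_\sigma$ rectangles, arXiv:1004.2172

\noindent [L-Z]\ \ D. Lecomte and M. Zelen\'y, Baire-class $\xi$ colorings: the first three levels, {\it Trans. Amer. Math. Soc.} 366 (2014), 2345-2373

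\noindent [Mi]\ \ B. D. Miller, Measurable chromatic numbers, {\it J. Symbolic Logic} 73 (2008), 1139-1157

\noindent [T-V]\ \ S. Todor\v cevi\'c and Z. Vidny\'anszky, A complexity problem for Borel graphs, {\it Invent. Math.} 226 (2021), 225-249

\end{document}
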